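\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\newtheorem{thm}{Theorem.}[section]
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{cor}[thm]{Corollary.}
\newtheorem{example}[thm]{Example.}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\T{\mathbb T}\def\U{\mathbb U}\def\B{\mathbb B}
\def\cn{\C^n}\def\wh{\widehat}\def\ve{\varepsilon}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}\def\inte{\operatorname{int}}

\begin{document}

\centerline{\bf Hulls without Discs in the Top Dimension}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is proved that for every $n\geq 3$ there is a smooth, totally real $n$-ball in $\cn$ whose polynomial hull is nontrivial but contains no analytic disc. More generally, a compact, connected $n$-manifold, $n\geq3$, has a totally real embedding of this kind in $\cn$ exactly when it has nonempty boundary and trivial complexified tangent bundle. The polynomial and rational hulls can be made to coincide. There are also special Lagrangian examples. In $\C^2$ a compact set is constructed that has nonzero second cohomology and whose hull, though three-dimensional, contains no analytic disc.
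\end{abstract}

\section{Introduction.}

By a theorem of Alexander \cite{A1}, which extends one of Gromov \cite{G1}, the polynomial hull of a closed, totally real $n$-manifold in $\cn$ contains an analytic disc. At the other extreme, the hull of a smooth curve is obtained by adding a possibly empty one-dimensional variety \cite{S2}. In intermediate dimensions, the hulls without discs discovered by Stolzenberg \cite{S1} occur even for smooth manifolds. Izzo, Samuelsson Kalm, and Wold \cite{ISW} found a totally real two-torus in $\C^3$ with such a hull. Izzo and Stout \cite{IS1} did the same for every compact surface, and asked whether a surface in $\C^2$ can behave in this way and how small the ambient dimension can be for manifolds of higher dimension. Arosio and Wold \cite{AW} obtained totally real examples of all $d$-manifolds, $d\geq2$, in $\C^{\lfloor 3d/2\rfloor}$. Gupta and Shafikov \cite{GS} lowered this bound by allowing complex tangents, and Izzo \cite{I} treated rational hulls.

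In all the smooth examples known to us, the real dimension of the manifold is less than the complex dimension of the ambient space. In that range unwanted parts of a hull can be removed by a small perturbation \cite{LW, AW}. For $n$-manifolds in $\cn$ this is no longer so, since attached discs can be stable. The problem thus remains whether a totally real manifold of top dimension must have a disc in its hull whenever that hull is nontrivial.

We show that the answer is negative for every $n\geq 3$, already for the ball, and we determine the manifolds for which it is negative. The main point is an explicit $n$-manifold whose hull is confined, off the manifold itself, to a hyperplane. Everything else can be added in the form of handles of index less than $n$.

This method does not apply to surfaces in $\C^2$, and we do not settle that case. We do show that the cohomological obstruction which prevents a closed surface in $\C^2$ from being polynomially convex does not, by itself, produce a disc.

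Section~\ref{notation} collects notation and standard facts, and Section~\ref{results} contains the statements of the theorems. The proofs occupy Sections~\ref{torus}--\ref{two}.

\section{Terminology and Notation.}\label{notation}

\emph{Smooth} means of class $C^\infty$. We write $\U$ for the open unit disc, $\T$ for the unit circle, and $bA$ for the boundary of $A$. We identify $\C^2$ with $\C^2\times\{0\}\subset\cn$. An \emph{analytic disc} is the image of a nonconstant holomorphic map on $\U$. A submanifold of $\cn$ is \emph{totally real} if none of its tangent spaces contains a complex line; it then contains no analytic disc. A map of an $n$-manifold $M$ into $\cn$ is a totally real immersion precisely when its complexified differential trivializes $TM\otimes\C$.

The polynomial hull of a compact set $Y\subset\cn$ is denoted by $\wh Y$, and is \emph{nontrivial} if $\wh Y\neq Y$. The \emph{rational hull} $h_r(Y)$ consists of the points $p$ such that every polynomial vanishing at $p$ has a zero on $Y$. It is contained in $\wh Y$.

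We use the following standard facts, for which \cite{St} is a general reference. By the Oka--Weil theorem, a function holomorphic near $\wh Y$ attains its maximum modulus over $\wh Y$ on $Y$.
\begin{enumerate}
\item[(H1)] If $h$ is holomorphic near $\wh Y$, if $|h|\leq1$ on $Y$, and if $h(p)=1$ at a point $p\in\wh Y$, then $p$ is in the hull of $Y\cap\{h=1\}$. (Every representing measure for $p$ is carried by this set.)
\item[(H2)] If $Y=Y_1\cup Y_2$ with $Y_1$ compact, and if some polynomial vanishes on $Y_2$ but not at $p\in\wh Y$, then $p\in\wh Y_1$.
\item[(H3)] (Rossi's local maximum principle.) If $G$ is relatively open in $\wh Y$, then $G$ lies in the hull of $(Y\cap G)\cup(\overline G\setminus G)$.
\item[(H4)] If $\varphi$ is plurisubharmonic on an open ball containing $Y$, then $\varphi\leq\max_Y\varphi$ on $\wh Y$. (See \cite[Theorem~4.3.4]{H}.)
\end{enumerate}

\section{Main Results.}\label{results}

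Our principal theorem is the following.

\begin{thm}\label{main}
Let $M$ be a compact, connected, smooth manifold of dimension $n\geq3$ with nonempty boundary and with $TM\otimes\C$ trivial. Then $M$ is diffeomorphic to a smooth, totally real submanifold $\Sigma$ of $\cn$ such that $\wh\Sigma$ is nontrivial and contains no analytic disc. Moreover, $h_r(\Sigma)=\wh\Sigma$, and the closure of $\wh\Sigma\setminus\Sigma$ does not meet the boundary of the manifold $\Sigma$.
\end{thm}

The last assertion says that the hull is not an effect of the boundary, which has dimension less than $n$.

\begin{cor}
For each $n\geq3$ there is a smooth, totally real, closed $n$-ball in $\cn$ whose polynomial and rational hulls are nontrivial and contain no analytic disc. Every compact, connected, orientable three-manifold with nonempty boundary has an embedding in $\C^3$ with the same properties.
\end{cor}

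Indeed, these manifolds are parallelizable. Both hypotheses on $M$ in Theorem~\ref{main} are necessary: the first by Alexander's theorem, and the second for the existence of any totally real immersion in $\cn$. We therefore have a characterization.

\begin{cor}
A compact, connected, smooth manifold $M$ of dimension $n\geq3$ admits a totally real embedding in $\cn$ whose polynomial hull is nontrivial and contains no analytic disc if and only if $bM\neq\emptyset$ and $TM\otimes\C$ is trivial.
\end{cor}

The manifolds of Theorem~\ref{main} are not rationally convex. There are rationally convex examples too, and they can be taken Lagrangian, as in Gromov's theorem. In these the hull does meet the boundary.

\begin{thm}\label{slag}
For each $n\geq3$ there is a real-algebraic special Lagrangian submanifold of $\cn$ containing a compact, smoothly bounded domain $\Sigma$ such that $\Sigma$ is rationally convex, while $\wh\Sigma$ is nontrivial and contains no analytic disc.
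\end{thm}

According to Browder \cite{B}, a compact, polynomially convex set $Y\subset\C^2$ satisfies $\check H^2(Y;\C)=0$. This is why closed surfaces in $\C^2$ have nontrivial hulls. Our last result shows that a hull forced in this way need have no analytic structure.

\begin{thm}\label{sep}
The unit sphere of $\C^2$ contains a compact set $K$ with $\check H^2(K;\C)\neq0$ such that $\wh K$ has topological dimension three and contains no analytic disc.
\end{thm}

We do not claim that $K$ is a surface. Hulls without discs that are large in the sense of measure were constructed by Duval and Levenberg \cite{DL}.

\section{A Subset of the Torus.}\label{torus}

The hulls in Theorems~\ref{main} and~\ref{slag} will be $\Sigma\cup X$, with $X$ as in the next theorem.

\begin{thm}\label{X}
There is a compact set $X\subset\overline\U{}^2$ such that, with $E=X\cap\T^2$:
\begin{enumerate}
\item[\rm(i)] $X=\wh E\neq E$, and $|z_1|<1$ on $X\setminus E$;
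\item[\rm(ii)] $X$ contains no analytic disc;
\item[\rm(iii)] a polynomial that has a continuous logarithm on $E$ has no zero on $X$.
\end{enumerate}
\end{thm}

That $\T^2$ contains a set whose hull is nontrivial and free of discs is due to Alexander \cite{A2}. Since we need (iii) as well, we give a construction. It follows Wermer's method of successive square roots \cite{W}. Property (iii) comes from passing the argument principle to a limit of varieties, as in \cite[Lemma~4.2]{IS2}.

In this section the coordinates on $\C^2$ are written $(z,w)$. Call
$$p(z,w)=w^d+a_1(z)w^{d-1}+\dots+a_d(z),\qquad d\geq1,$$
\emph{admissible} if the $a_j$ belong to the disc algebra, the roots of $p(z,\cdot)$ lie on $\T$ for $z\in\T$, and $p(\cdot,c)\not\equiv0$ for each $c\in\C$. The power sums of the roots are then disc algebra functions bounded by $d$, so the roots lie in $\overline\U$ for all $z\in\overline\U$. Let $V(p)$ be the zero set of $p$ in $\overline\U{}^2$, and let $bV(p)$ be its part over $\T$. We need two lemmas, which are proved after the theorem.

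\begin{lem}\label{arg}
If $p$ is admissible and the polynomial $Q$ has a continuous logarithm on $bV(p)$, then $Q$ has no zero on $V(p)$.
\end{lem}

\begin{lem}\label{branch}
Let $p$ be admissible, let $\delta>0$, and let $D\subset\U$ be an open disc. There are an admissible $\tilde p$ and a circle $\Gamma\subset D$ such that $|p|<\delta$ on $V(\tilde p)$, and such that the part of $V(\tilde p)$ over $\Gamma$ is a finite covering space of $\Gamma$ with no continuous section.
\end{lem}

\noindent{\bf Proof of Theorem~\ref{X}.}
Let $D_1,D_2,\dots$ be discs forming a base for the topology of $\U$. We choose admissible functions $p_k$, of degree $d_k$ in $w$, and numbers $\delta_k>0$, and put
$$X_k=\{(z,w)\in\overline\U{}^2:|p_k(z,w)|\leq\delta_k\},\qquad \rho_k=\delta_k^{1/d_k}.$$
The set $X_k$ is polynomially convex, since $p_k$ is a uniform limit of polynomials on the bidisc. If $(z,w)\in X_k$, then $w$ is within $\rho_k$ of a root of $p_k(z,\cdot)$.

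Start with $p_0=w-z$ and $\delta_0=1$. Lemma~\ref{branch}, applied to $p_{k-1}$, $\delta_{k-1}$, and $D_k$, yields $p_k$ and a circle $\Gamma_k\subset D_k$. Take $\delta_k$ so small that $X_k\subset X_{k-1}$, that $d_k\rho_k<1/k$, and that distinct roots of $p_k(z,\cdot)$ are more than $2\rho_k$ apart for $z\in\Gamma_k$. Then $X_k$ has no continuous section over $\Gamma_k$, because passing to the nearest root would give one of $V(p_k)$.

Let $X=\bigcap X_k$, a polynomially convex set. Its fiber over each $z\in\overline\U$ is nonempty and has zero area. Every point of $X$ is within $\rho_k$ of a point of $V(p_k)$ with the same first coordinate. In particular, the part of $X$ over $\T$ is $E$, and $X\neq E$.

On an analytic disc in $X$ the coordinate $z$ could not be constant, since the fibers have zero area. The disc would therefore contain a graph over some $D_k$, and hence a section of $X_k$ over $\Gamma_k$. This proves (ii).

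Suppose that $Q$ has a continuous logarithm on $E$. Then it has one on a neighborhood $N$ of $E$, on which we may assume $|Q|\geq\eta>0$. For $|c|<\eta$ the function $Q-c=Q\cdot(1-c/Q)$ also has a logarithm on $N$. The parts of the $X_k$ over $\T$ decrease to $E$, so $bV(p_k)\subset N$ for large $k$. By Lemma~\ref{arg}, $|Q|\geq\eta$ on $V(p_k)$ for these $k$. Hence $|Q|\geq\eta$ on $X$, which proves (iii).

Finally, (iii) applies to $P-c$ whenever $P$ is a polynomial and $|c|>\max_E|P|$. Thus $X\subset\wh E$, and (i) follows.
\medskip

\noindent{\bf Proof of Lemma~\ref{arg}.}
Let $w_1(z),\dots,w_d(z)$ be the roots of $p(z,\cdot)$, with multiplicity. The product $\prod_jQ(z,w_j(z))$ is a polynomial in $z$ and the $a_j$, so it belongs to the disc algebra. If $\lambda$ is a continuous logarithm of $Q$ on $bV(p)$, then $\sum_j\lambda(z,w_j(z))$ is a continuous logarithm of this product on $\T$. By the argument principle the product has no zero.
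\medskip

\noindent{\bf Proof of Lemma~\ref{branch}.}
Near a point of $D$ at which the number of distinct roots of $p(z,\cdot)$ is maximal, these roots are holomorphic functions $w_1,\dots,w_m$. By admissibility none is constant. We can therefore find a disc $\{|z-a|<2r\}\subset D\setminus\{0\}$ on which the $w_j$ are injective and have mutually disjoint ranges. Let $\Delta=\{|z-a|\leq r\}$ and $\Gamma=b\Delta$.

For $0<\ve<1$ set $s(z)=2z-\ve(z-a)(1-\bar az)$, and let $\zeta_\pm(z)$ be the roots of
\begin{equation}\label{quad}
\zeta^2-s(z)\zeta+z^2=0.
\end{equation}
For $z\in\T$ we have $s(z)/z=2-\ve|z-a|^2\in[-2,2]$, so $|\zeta_\pm(z)|=1$. Consideration of power sums gives $|\zeta_\pm|\leq1$ on $\overline\U$. No local branch of $\zeta_\pm$ is a constant $c$, for the coefficient of $z^2$ in \eqref{quad} would give $\ve\bar ac=1$. Moreover, \eqref{quad} can be written $(\zeta-z)^2=(s-2z)\zeta$, whence
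\begin{equation}\label{close}
|\zeta_\pm(z)-z|^2\leq4\ve,\qquad z\in\overline\U.
\end{equation}

Define $\tilde p(z,w)=p(\zeta_+(z),w)\,p(\zeta_-(z),w)$. If the $a_j$ are polynomials, then by symmetry so are the coefficients of $\tilde p$. In general, by approximation, they lie in the disc algebra. The roots of $\tilde p$ over $\T$ are unimodular, and $\tilde p(\cdot,c)\not\equiv0$ because the branches of $\zeta_\pm$ are open maps. So $\tilde p$ is admissible. By \eqref{close} and uniform continuity, $|p|<\delta$ on $V(\tilde p)$ when $\ve$ is small.

The discriminant of \eqref{quad} is $-\ve(z-a)(1-\bar az)(s+2z)$, and $s+2z\to4z$ as $\ve\to0$. For small $\ve$, therefore, its only zero in $\Delta$ is a simple one at $a$. The roots $\zeta_\pm$ are then distinct on $\Gamma$ and are interchanged by continuation around $\Gamma$. If also $4\ve<r^2$, the fiber of $V(\tilde p)$ over $z\in\Gamma$ consists of the $2m$ distinct points $w_j(\zeta_\pm(z))$. Continuation around $\Gamma$ fixes none of them. This proves the lemma.
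\medskip

We record one consequence of (ii).

\begin{lem}\label{nodisc}
If $\Sigma$ is a totally real submanifold of $\cn$, then $\Sigma\cup X$ contains no analytic disc.
\end{lem}

\noindent{\bf Proof.} A nonconstant holomorphic map $g:\U\to\Sigma\cup X$ cannot take all its values in $X$. It therefore carries a nonempty open set into $\Sigma$, which is impossible.

\section{Two Explicit Manifolds.}\label{model}

Let $n\geq3$, and write points of $\cn$ as $(z_1,z_2,w,v)$ with $v\in\C^{n-3}$. Put $u=z_1z_2w$. With $E$ and $X$ as in Theorem~\ref{X}, fix a smooth function $f:\T^2\to[0,1)$ whose zero set is $E$. The use of such a function to single out $E$ comes from \cite{ISW}. Define $F_0:\T^2\times\R\times\R^{n-3}\to\cn$ by
$$F_0(z,t,x)=\Bigl(z_1,\ z_2,\ \frac{f(z)+|x|^2+it}{z_1z_2},\ x\Bigr),$$
and let $L$ be its image. The map is proper and injective, and with $z_j=e^{i\theta_j}$,
\begin{equation}\label{det}
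F_0^*(dz_1\wedge dz_2\wedge dw\wedge dv)=-i\,d\theta_1\wedge d\theta_2\wedge dt\wedge dx.
\end{equation}
Thus $L$ is a totally real $n$-manifold. On $L$ we have $\re u\geq0$ and $|w|=|u|$. Also $L\cap\{u=0\}=E$, so that $L\cap X=E$.

\begin{lem}\label{hullL}
If $Y$ is compact and $E\subset Y\subset L$, then $\wh Y=Y\cup X$.
\end{lem}

\noindent{\bf Proof.}
Since $X=\wh E$, we need only show that $\wh Y\subset Y\cup X$. On $\wh Y$ we have $|z_j|\leq1$ and $\re u\geq0$. For $\delta>0$ the function $w/(u+\delta)$ is therefore holomorphic near $\wh Y$. It is bounded by one on $Y$, and hence on $\wh Y$. Letting $\delta\to0$ gives
$$|w|\leq|z_1z_2|\,|w|\quad\text{on }\wh Y.$$
So at a point $p\in\wh Y$, either $w=0$ or $(z_1,z_2)\in\T^2$.

In the first case $u(p)=0$. By (H1) with $h=1/(1+u)$, the point $p$ is in the hull of $Y\cap\{u=0\}=E$, that is, in $X$.

In the second case let $a\in\T^2$ be the projection of $p$. By (H1) with $h=(1+\bar a_1z_1)(1+\bar a_2z_2)/4$, the point $p$ is in the hull of $Y\cap\{z=a\}$. The polynomials $v_j$ and $i\bigl(a_1a_2w-f(a)-\sum v_j^2\bigr)$ are real on this set and separate its points. By the Stone--Weierstrass theorem the set is polynomially convex, and so $p\in Y$.

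\begin{example}{\rm
The factor $1/(z_1z_2)$ is essential. Take $n=3$ and consider instead the manifold $\{(z,f(z)+it):z\in\T^2,\ t\in\R\}$. If $\phi$ is a disc algebra function with $\re\phi(\zeta)=f(\zeta,1)$ on $\T$, then the disc $\zeta\mapsto(\zeta,1,\phi(\zeta))$ is attached to it. The same factor makes the coefficient in \eqref{det} constant, which will allow us to place a neighborhood of $E$ in $L$ inside a totally real ball.}
\end{example}

\noindent{\bf Proof of Theorem~\ref{slag}.}
The manifold
$$\Lambda=\{|z_1|^2=|z_2|^2=1+|w|^2,\ \im u=0,\ v\in\R^{n-3}\}$$
is the product of $\R^{n-3}$ with one of the special Lagrangian manifolds of Harvey and Lawson \cite[Section~III.3.A]{HL}. It is parametrized by
$$(\xi,t,x)\mapsto\bigl(\sqrt{1+t^2}\,\xi,\ t/(\xi_1\xi_2),\ x\bigr),\qquad(\xi,t,x)\in\T^2\times\R\times\R^{n-3},$$
and on it $u=t(1+t^2)$. Let $\Sigma\subset\Lambda$ be the compact, smoothly bounded domain defined by
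$$(t-1)^2+|x|^2\leq1-f(\xi).$$
Then $\Sigma\cap\{u=0\}=E$.

Let $p\in\wh\Sigma$. Since $u$ is real on $\Sigma$, the number $c=u(p)$ is real. By (H1) with $h=\exp(-(u-c)^2)$, the point $p$ is in the hull of $\Sigma\cap\{u=c\}$. If $c=0$, then $p\in X$. If $c\neq0$, then $t$ is constant on this level set, and there
$$\bar z_1=\frac{1+t^2}{c}\,z_2w,\qquad\bar z_2=\frac{1+t^2}{c}\,z_1w,\qquad\bar w=\frac{t^2}{c}\,z_1z_2,\qquad\bar v=v.$$
The level set is thus polynomially convex, and $p\in\Sigma$.

Hence $\wh\Sigma=\Sigma\cup X$, which contains no analytic disc by Lemma~\ref{nodisc}. We have $|z_1|\geq1$ on $\Sigma$ and $|z_1|<1$ on $X\setminus E$. This shows both that $\wh\Sigma$ is nontrivial and that $h_r(\Sigma)=\Sigma$.

\section{Attaching Handles.}\label{handles}

The proof of Theorem~\ref{main} uses two known theorems and a lemma. The first theorem is the relative form of Gromov's $h$-principle for totally real immersions; see \cite[Section~2.4]{G2} or \cite[Chapters~18 and~19]{EM}.

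\begin{thm}\label{gromov}
Let $M$ be a smooth $n$-manifold, let $A$ be a compact, smoothly bounded domain in its interior, and let $F$ be a totally real immersion of a neighborhood of $A$ into $\cn$. If the complexified differential of $F$ agrees near $A$ with a trivialization of $TM\otimes\C$, then some totally real immersion $M\to\cn$ agrees with $F$ near $A$.
\end{thm}

The second is due to Arosio and Wold \cite[Theorem~1.4]{AW}.

\begin{thm}\label{aw}
Let $D$ be a compact smooth manifold, possibly with boundary, of dimension less than $n$. Let $\phi:D\to\cn$ be a smooth, totally real embedding, and let $K\subset\cn$ be compact and polynomially convex. Then $\phi$ can be approximated in the $C^1$ norm by smooth, totally real embeddings $\psi$ such that $\psi=\phi$ on $\phi^{-1}(K)$ and $K\cup\psi(D)$ is polynomially convex.
\end{thm}

The lemma lets us thicken a polynomially convex set inside a totally real manifold. It is a variant of \cite[Proposition~4]{LW}, and we prove it at the end of the section.

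\begin{lem}\label{thick}
Let $Y\subset\cn$ be compact and polynomially convex, let $S$ be a smooth, totally real submanifold without boundary, and let $C\subset Y\cap S$ be compact. Suppose that $Y\cap O\subset S$ for some neighborhood $O$ of $C$. Then $C$ has a neighborhood $V$ in $\cn$ such that $Y\cup Z$ is polynomially convex for every compact set $Z\subset S\cap V$.
\end{lem}

\noindent{\bf Proof of Theorem~\ref{main}.}
By taking a tubular neighborhood of a standard torus in $\R^3\subset\R^n$, identify $T=\T^2\times\R^{n-2}$ with an open subset of a coordinate ball in the interior of $M$. Write $y=(t,x)\in\R^{n-2}$ and $E_0=E\times\{0\}\subset T$. Then $F_0$ is defined on $T$, and $F_0(E_0)=E$.

Since $X$ contains no disc, it is nowhere dense in $\C^2$. In particular $E\neq\T^2$. Choose a smooth function $\beta\geq0$ on $\T^2$ that vanishes on $E$, exceeds $1$ somewhere, and has $1$ as a regular value. Then
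$$A_0=\{(z,y)\in T:\beta(z)+|y|^2\leq1\}$$
is a compact, smoothly bounded domain with $E_0$ in its interior.

The set $T\setminus A_0$ is connected. Indeed, each of its points can be joined within it to the set $\{|y|>1\}$ by increasing $|y|$. The latter set is connected if $n\geq4$, and if $n=3$ its two halves are joined by the line over a point where $\beta>1$. It follows that $M\setminus\inte A_0$ is a connected cobordism between the nonempty manifolds $bA_0$ and $bM$. It therefore has a handle decomposition with no handles of index $0$ or $n$ \cite[Theorem~8.1]{M}. Thus there are compact, smoothly bounded domains
$$A_0\subset A_1\subset\dots\subset A_m\subset\inte M$$
such that $M\setminus\inte A_m$ is a collar, and $A_{j+1}$ is a regular neighborhood of $A_j\cup D_j$. Here $D_j$ is a smooth closed disc, of dimension between $1$ and $n-1$, that meets $A_j$ exactly in $bD_j$ and does so transversally. In particular, $A_{j+1}$ can be carried into any given neighborhood of $A_j\cup D_j$ by a diffeomorphism of $M$ that fixes $A_j\cup D_j$ pointwise.

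We prove by induction on $j$ that there is a totally real immersion $F:M\to\cn$ with these properties:
\begin{enumerate}
\item[(a$_j$)] $F=F_0$ on $A_0$, and $F$ is injective on $A_j$;
\item[(b$_j$)] $F(A_j)\cap X=E$;
\item[(c$_j$)] $F(A_j)\cup X$ is polynomially convex.
\end{enumerate}

Let $\tau$ be a trivialization of $TM\otimes\C$. On $T$ the complexified differential of $F_0$ is $g\tau$ for a map $g:T\to GL_n(\C)$. Compute determinants in the coordinates of the ball containing $T$. That of $\tau$ has a logarithm, because the ball is simply connected. That of $dF_0$ is purely imaginary by \eqref{det}, so it has one too. Hence $\det g$ has a logarithm. Now $\det$ induces an isomorphism on $\pi_1(GL_n(\C))$, the group $\pi_2(GL_n(\C))$ vanishes, and $T$ has the homotopy type of a two-complex. So $g$ is null-homotopic, and its restriction to a neighborhood of $A_0$ extends to a smooth map $M\to GL_n(\C)$. Theorem~\ref{gromov} now gives an immersion satisfying (a$_0$). Property (b$_0$) holds because $L\cap X=E$, and (c$_0$) is Lemma~\ref{hullL}.

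Suppose that $F$ satisfies (a$_j$)--(c$_j$) with $j<m$. Identify $D=D_j$ with the closed unit ball of $\R^k$, $k\leq n-1$, and let $C_\eta=\{a\in D:|a|\geq1-\eta\}$. A smooth map $D\to\cn$ vanishing on $C_\eta$ extends, by means of a tubular neighborhood and a cutoff function, to a smooth map on $M$ vanishing on $A_j$. The $C^1$ norm increases by at most a factor depending on $\eta$. So a sufficiently $C^1$-small change of $F|D$ off $C_\eta$ extends to a $C^1$-small change of $F$ off $A_j$, and the result is still a totally real immersion. We make three such changes, keeping the name $F$. Recall that an immersion that is injective on a compact set embeds a neighborhood of that set, and that this persists under $C^1$-small changes.

\emph{First change.} For small $\eta$, the map $F$ is injective on $A_j\cup C_{2\eta}$. Also $F(C_{2\eta})\cap X=\emptyset$, because $F(bA_j)\cap X=\emptyset$ by (a$_j$) and (b$_j$). As $k+n<2n$, putting $F|D$ in general position off $C_\eta$ makes $F$ injective on $A_j\cup D$.

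\emph{Second change.} Write $F=(F',F'')$ with values in $\C^2\times\C^{n-2}$. Since $n\geq3$, we have $k\leq2(n-2)$. By Sard's theorem there are arbitrarily small $c''\in\C^{n-2}$ for which $F''=c''$ has only finitely many solutions $a\in D$. Since $X$ is closed and nowhere dense in $\C^2$, there are arbitrarily small $c'\in\C^2$ with $F'(a)-c'\notin X$ for all these solutions. Subtract $\chi\cdot(c',c'')$ from $F|D$, where $\chi$ is a fixed smooth function equal to $0$ on $C_\eta$ and to $1$ off $C_{2\eta}$. We now have $F(D)\cap X=\emptyset$.

\emph{Third change.} Let $N\subset\inte M$ be a relatively compact neighborhood of $A_j\cup D$ on whose closure $F$ is injective. Apply Lemma~\ref{thick} with $Y=F(A_j)\cup X$, $S=F(N)$, $C=F(bA_j)$, and $O=\cn\setminus X$. It shows that $K=Y\cup F(C_{\eta'})$ is polynomially convex for some $\eta'>0$. Theorem~\ref{aw}, applied to $F|D$ and this $K$, provides an arbitrarily small change off $C_{\eta'}$ after which
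$$Y_1=F(A_j\cup D)\cup X$$
is polynomially convex. We take the change so small that $F$ is still injective on $\overline N$ and $F(D)$ still misses $X$.

Apply Lemma~\ref{thick} once more, to $Y_1$, $S=F(N)$, and $C=F(bA_j\cup D)$. We may assume that the resulting open set $V$ misses $X$. The set
$$N_1=\inte A_j\cup\bigl(N\cap F^{-1}(V)\bigr)$$
is a neighborhood of $A_j\cup D$. Choose a diffeomorphism $H$ of $M$ that fixes $A_j\cup D$ pointwise and carries $A_{j+1}$ into $N_1$. Then $Z=F\bigl(H(A_{j+1})\setminus\inte A_j\bigr)$ is a compact subset of $S\cap V$, and
$$F(H(A_{j+1}))\cup X=Y_1\cup Z.$$
Consequently $F\circ H$ satisfies (a$_{j+1}$)--(c$_{j+1}$). This completes the induction.

Let $F$ satisfy (a$_m$)--(c$_m$), and put $\Sigma=F(A_m)$. This is a totally real manifold diffeomorphic to $M$. It contains $E$, so (c$_m$) gives $\wh\Sigma=\Sigma\cup X$. By Lemma~\ref{nodisc} the hull contains no analytic disc. By (b$_m$), $\wh\Sigma\setminus\Sigma=X\setminus E$. This set is nonempty, and its closure meets $\Sigma$ only in $E$, which lies in the interior of the manifold.

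It remains to identify the rational hull. The set $E_0$ lies in a coordinate ball of $M$, and $A_m$ is a retract of $M$. Hence the inclusion $E\to\Sigma$ is null-homotopic. A polynomial with no zero on $\Sigma$ therefore has a continuous logarithm on $E$, and by Theorem~\ref{X}(iii) it has no zero on $X$. Thus $h_r(\Sigma)=\wh\Sigma$, and the proof is complete.
\medskip

\noindent{\bf Proof of Lemma~\ref{thick}.}
Let $d$ be the distance to $S$. Since $S$ is totally real, $d^2$ is smooth and strictly plurisubharmonic near $C$. Write $N_r$ for the closed $r$-neighborhood of $C$. Choose $r,c>0$ such that $N_{3r}\subset O$ and $d^2-c|\zeta|^2$ is plurisubharmonic on a neighborhood of $N_{3r}$. The compact set $\{\zeta\in N_{3r}:d(\zeta)^2\geq cr^2\}$ misses $Y$, so it misses some compact, polynomially convex set $Y^*$ containing $Y$ in its interior. Let $V=\inte Y^*\cap\inte N_r$.

Let $Z\subset S\cap V$ be compact, and put $W=Y\cup Z$. Then $\wh W\subset Y^*$. Consider a point $p\in\wh W\cap N_{2r}$, the closed ball $B$ of radius $r$ about $p$, and the function
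$$\varphi(\zeta)=d(\zeta)^2-c|\zeta-p|^2,$$
which is plurisubharmonic near $B$. Since $\varphi(p)\geq0$, (H3) and (H4) show that $\varphi\geq0$ at some point of $(W\cap B)\cup(\wh W\cap bB)$. But $\varphi<0$ on $\wh W\cap bB$ by the choice of $Y^*$, and $\varphi=-c|\zeta-p|^2$ on $W\cap B\subset S$. Hence $p\in W$.

The set $G=\wh W\setminus W$ is thus disjoint from $N_{2r}$, so its closure misses $Z$. It follows that $\overline G\setminus G\subset Y$. By (H3), $G\subset\wh Y=Y$, which means that $G$ is empty.

\section{A Three-Dimensional Hull in $\C^2$.}\label{two}

Let $\overline\B$ be the closed unit ball in $\C^2$. Theorem~\ref{sep} rests on the following lemma.

\begin{lem}\label{fins}
Let $G$ be a polynomial on $\C^2$, let $\pi$ be a coordinate function, and let $S_+$ and $S_-$ be disjoint finite subsets of $\C$. The sets
$$Y_\pm=\{\zeta\in\overline\B:\pm\re G(\zeta)\geq1\}\cup\{\zeta\in\overline\B:\pi(\zeta)\in S_\pm,\ \pm\re G(\zeta)\geq-\tfrac12\}$$
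are disjoint, and their union $Y$ is polynomially convex.
\end{lem}

\noindent{\bf Proof.}
Disjointness is clear from the definition. For an open interval $I$, let $A_I=\{\zeta\in\overline\B:\re G(\zeta)\notin I\}$. This set is polynomially convex, being the preimage in $\overline\B$ of a compact plane set with connected complement.

Let $p\in\wh Y$. There is a polynomial in $\pi$ that does not vanish at $p$ but vanishes on all the lines $\{\pi=s\}$ with $s\in S_+\cup S_-$ and $s\neq\pi(p)$. By (H2), $p$ is in the hull of
$$A_{(-1,1)}\cup\bigl(Y\cap\{\pi=\pi(p)\}\bigr).$$
This set is contained in $A_I$, where $I$ is $(-1,-\frac12)$, $(\frac12,1)$, or $(-1,1)$ according as $\pi(p)$ lies in $S_+$, in $S_-$, or in neither. So $p\in A_I$, and in each case this says that $p\in Y$.
\medskip

\noindent{\bf Proof of Theorem~\ref{sep}.}
Let $p_\pm=(\pm1,0)$. We construct polynomials $G_k$ with $\pm\re G_k(p_\pm)>1$, and set $X_k=\{\zeta\in\overline\B:|\re G_k(\zeta)|\leq1\}$. Take $G_1=2z_1$.

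Given $G_k$, let $\pi_k$ be $z_1$ or $z_2$ according as $k$ is odd or even. Choose disjoint finite sets $S_\pm^k$, each of which comes within $1/k$ of every point of $\overline\U$, and form the sets $Y_\pm$ of Lemma~\ref{fins} from these data. By the Oka--Weil theorem there is a polynomial $G_{k+1}$ with $|G_{k+1}\mp2|<1$ on $Y_\pm$. Since $p_\pm\in Y_\pm$, the induction continues. The set $X_{k+1}$ misses $Y_+\cup Y_-$. Hence $X_{k+1}\subset X_k$, and on $X_{k+1}$,
\begin{equation}\label{osc}
\re G_k<-\tfrac12\ \text{ where }\pi_k\in S_+^k,\qquad\re G_k>\tfrac12\ \text{ where }\pi_k\in S_-^k.
\end{equation}

The set $X_\infty=\bigcap X_k$ is polynomially convex. Suppose that it contains an analytic disc on which, say, $z_1$ is not constant. Then it contains the graph of a holomorphic function $\phi$ over a disc $D\subset\U$. The harmonic functions $\re G_k(z,\phi(z))$ are bounded by one on $D$, so they are equicontinuous at its center. For large odd $k$ this contradicts \eqref{osc}. If instead $z_2$ is not constant, use even $k$. Thus $X_\infty$ contains no analytic disc.

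Let $K=X_\infty\cap b\B$. Then $\wh K\subset X_\infty$, so $\wh K$ contains no analytic disc. A path in the sphere from $p_+$ to $p_-$ meets every $X_k$, and by compactness it meets $K$. So $K$ separates $p_+$ from $p_-$ in the sphere, and Alexander duality gives $\check H^2(K;\C)\neq0$.

By Browder's theorem $\check H^2(\wh K;\C)=0$, so the exact sequence of the pair yields $\check H^3(\wh K,K;\C)\neq0$. Therefore $\wh K$ has dimension at least three. Having no interior in $\C^2$, it has dimension exactly three.

\bigskip
\noindent\emph{2020 Mathematics Subject Classification.} Primary 32E20; Secondary 32V40.

\noindent\emph{Key Words and Phrases.} Polynomial hull, rational hull, analytic disc, totally real manifold, special Lagrangian manifold.

\end{document}
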